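\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bf Hamiltonian circles in line graphs of infinite 4-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small\noindent{\bf Abstract:} A Hamiltonian circle of a locally
finite graph is a simple closed curve in its Freudenthal
compactification that contains all vertices. Georgakopoulos
conjectured that the line graph of every locally finite
4-edge-connected graph has such a circle. We prove the conjecture for
all graphs with at most countably many ends, for which Lehner had
obtained it under the stronger assumption of 6-edge-connectivity. We
also prove it for all planar graphs, with no restriction on their
ends.
\end{minipage}
\end{center}

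\section{Introduction}

Throughout, graphs are locally finite and have no loops. Parallel
edges are allowed, but the line graph $L(G)$ is taken to be simple.
Undefined notions are as in \cite{Di16}.

A \emph{ray} is a one-way infinite path. Two rays belong to the same
\emph{end} if no finite vertex set separates them. Adding the ends to
the 1-complex of a connected graph $G$ gives its \emph{Freudenthal
compactification} $|G|$. A \emph{circle} is a subspace of $|G|$
homeomorphic to $S^1$, and it is \emph{Hamiltonian} if it contains all
vertices. Such a circle passes through every end exactly once.

Diestel \cite{Di10} proposed carrying the classical theorems on
Hamiltonian cycles over to Hamiltonian circles, and Georgakopoulos
\cite{Ge09} did this for Fleischner's theorem. Two conjectures have
guided much of the later work. Bruhn conjectured that Tutte's theorem
on 4-connected planar graphs extends; see \cite{BrYu,CuWaYu} for
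partial results. Georgakopoulos (see \cite{Di10}) conjectured that
$L(G)$ has a Hamiltonian circle whenever $G$ is 4-edge-connected.

For finite $G$ the second statement is easy. There are two
edge-disjoint spanning trees, and they yield a spanning closed trail
\cite{Ja}. In infinite graphs no amount of connectivity guarantees two
such trees \cite{AhTh}. Brewster and Funk \cite{BrFu} proved that
$L(G)$ has a Hamiltonian circle if $G$ is 6-edge-connected and has
finitely many ends, all thin. Lehner \cite{Le} extended this to
6-edge-connected graphs with countably many ends. Li \cite{Li} gave a
criterion for Hamiltonian circles in terms of faithful subgraphs, and
used it to find one in the prism of every 2-connected line graph. As
far as we know, the conjecture itself was open even for graphs with
one end.

Here we prove Georgakopoulos's conjecture for graphs with countably
many ends and for planar graphs. We do not settle it for non-planar
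graphs with uncountably many ends.

Section 2 states the results, together with a criterion for
Hamiltonian circles in line graphs. The criterion is proved in Section
3. Section 4 treats graphs with countably many ends and Section 5
treats planar graphs. The last two sections are independent of each
other.

\section{Main Results}

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges leaving $X$
and let $d(X)=|\delta(X)|$. A subscript indicates that we count in
another graph. A \emph{region} is a nonempty set $X$ with $d(X)$
finite. It \emph{contains} an end if it contains a tail of each of its
rays. As in \cite{Li}, a subgraph is \emph{faithful} if inclusion
induces a bijection between its ends and those of $G$.

\begin{theorem}\label{ThCount}
Let $G$ be an infinite 4-edge-connected graph with at most countably
many ends. Then $G$ has a connected faithful spanning subgraph all of
whose finite cuts are even, and $L(G)$ has a Hamiltonian circle.
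\end{theorem}

\begin{theorem}\label{ThPlanar}
If $G$ is an infinite 4-edge-connected planar graph, then $L(G)$ has a
Hamiltonian circle.
\end{theorem}

Neither theorem holds for 3-edge-connected graphs. To see this, take a
non-Hamiltonian 3-connected cubic planar graph, replace one vertex by
the Cartesian product of a triangle and a ray, and replace all other
vertices by triangles.

In both proofs we approximate a closed trail by finite sequences of
subgraphs. A \emph{link} from $x$ to $y$ is a connected subgraph that
contains $x$ and $y$ and whose vertex set is a region. We allow $x=y$.
The link is \emph{trivial} if it is a single vertex, or a single edge
joining $x$ to $y$. A \emph{chain} from $x_0$ to $x_k$ is a sequence
of $k$ links, the $i$th from $x_{i-1}$ to $x_i$, any two of which
share no edge and only finitely many vertices. It is \emph{closed} if
$x_0=x_k$. A chain from $x$ to $y$ \emph{refines} a link $D$ from $x$
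to $y$ if its links are subgraphs of $D$ and together contain $V(D)$.
A chain is refined by refining its nontrivial links.

\begin{theorem}\label{ThChain}
Let $\Pi_1,\Pi_2,\ldots$ be closed chains in an infinite connected
graph $G$, each containing all vertices and refining its predecessor.
If every vertex lies in a nontrivial link of $\Pi_n$ for only finitely
many $n$, then $L(G)$ has a Hamiltonian circle.
\end{theorem}

We deduce this in the next section from the following result.

\begin{theorem}[K\"undgen, Li and Thomassen \cite{KuLiTh}]\label{ThKLT}
Let $F$ be a 2-factor of an infinite connected graph. Suppose that\\
(1) every finite cut contains a positive even number of edges of $F$;
and\\
(2) for any two edges of $F$, some finite cut meets $F$ in exactly
these two.\\
Then the closure of $F$ is a Hamiltonian circle.
\end{theorem}

\section{Proof of Theorem \ref{ThChain}}

\begin{proof}
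Let $W$ be the set of edges that occur as trivial links. Given a
vertex $v$, take $n$ so large that all links of $\Pi_n$ containing $v$
are trivial. If we ignore one-vertex links, each passage of $\Pi_n$
through $v$ consists of two consecutive edges of $W$. Call such a pair
a \emph{transition} at $v$. The transitions do not depend on $n$,
there is at least one at $v$, and each edge of $W$ at $v$ lies in
exactly one of them.

Assign every edge outside $W$ to a transition at one of its
endvertices. For each transition, take a path of $L(G)$ between its
two edges whose inner vertices are the edges assigned to it. These
paths form a 2-factor $F$ of $L(G)$. We check the conditions of
Theorem \ref{ThKLT}.

Let $M$ be a finite cut of $L(G)$, and let $S$ consist of the
endvertices of those edges of $G$ that are incident with $M$. Choose
$n$ so that no nontrivial link of $\Pi_n$ meets $S$, and insert into
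$\Pi_n$ the edges assigned to transitions at $S$. All edges of $G$
that meet a given nontrivial link lie on the same side of $M$, because
the link is connected. So we have a finite cyclic sequence which
visits both sides of $M$ and changes sides exactly at the edges of
$F\cap M$. This gives (1).

Given two edges of $F$, choose $n$ so that their transitions appear in
$\Pi_n$, and insert the edges assigned to these transitions. The two
given edges cut the cyclic sequence into two parts. Refinements
respect this division, so it induces a bipartition of $E(G)$ that is
crossed by no other edge of $F$. For all but finitely many vertices
$v$, a single link of $\Pi_n$ contains $v$ and its neighbors, and no
other link contains any of them. All edges at such a vertex lie in the
same class. Hence the cut of $L(G)$ is finite, which gives (2).
\end{proof}

The next lemma is essentially known \cite{BrFu,Ge09,Le}.

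\begin{lemma}\label{LeEuler}
Let $F$ be a connected spanning subgraph of an infinite graph $G$. If
every finite cut of $F$ is even and every region of $F$ is a region of
$G$, then $L(G)$ has a Hamiltonian circle.
\end{lemma}

\begin{proof}
Call a link $D\subseteq F$ from $x$ to $y$ \emph{Eulerian} if its odd
finite cuts are exactly the finite cuts separating $x$ from $y$. Thus
$F$ is an Eulerian link with $x=y$. Every bridge of an Eulerian link
$D$ separates $x$ from $y$. By Menger's theorem, any given edge of $D$
therefore lies on a finite $x$--$y$ trail in $D$. Deleting the edges
of this trail leaves finitely many components, all of whose finite
cuts are even. Inserting each component at one of its vertices on the
trail refines $D$ by a chain of Eulerian links. Treat the edges of $F$
in turn and apply Theorem \ref{ThChain}.
\end{proof}

We shall also use the following fact several times.

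\begin{lemma}\label{LeWitness}
Let $u,v$ be vertices of a connected graph $H$, and let $k\geq0$. Then
$H$ has a finite connected subgraph $F$ containing $u$ and $v$ such
that every set of at most $k$ edges separating $u$ from $v$ in $F$
does so in $H$. In particular, only finitely many bonds of size at
most $k$ separate $u$ from $v$.
\end{lemma}

\begin{proof}
Start with a $u$--$v$ path. If $k>0$, consider each edge $e$ of this
path for which $u,v$ lie in one component of $H-e$, and add the
subgraph given by induction for that component and $k-1$. Every bond
in question is contained in the resulting graph $F$.
\end{proof}

\section{Graphs with countably many ends}

In this section $G$ is infinite and 4-edge-connected.

\subsection{From regions to pairs of spanning trees}

A region is \emph{packed} if every partition of it into $k$ regions
has at least $2(k-1)$ edges between different parts. Packed regions
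induce connected subgraphs. A region $B\neq V(G)$ is
\emph{$\omega$-tight} if it contains the end $\omega$ and
$d(X)\geq d(B)$ for every region $X\subseteq B$ containing $\omega$.
Tight regions correspond to the boundary-linked sets of Thomassen
\cite{Th16}.

\begin{lemma}\label{LePacked}
(1) Every region has a partition into a finite number $k$ of packed
regions, with at most $2(k-1)$ edges between different parts.\\
(2) The set $V(G)$, every region $B$ with $d(B)=4$, and every tight
region are packed.
\end{lemma}

\begin{proof}
If a region $B$ is partitioned into $k\geq2$ regions $Y$ with $e$
edges between them, then $2e+d(B)=\sum d(Y)$, and every term of the
sum is at least 4. This gives (2). It also shows that $2k-e$ is
bounded above. Take a partition maximizing $2k-e$. Its parts are
packed, and comparison with $\{B\}$ gives $2k-e\geq2$.
\end{proof}

The next lemma concerns finite graphs. Its first step is related to
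the theorems on removable paths in \cite{Ok}.

\begin{lemma}\label{LeTrees}
Let $K$ be a finite 4-edge-connected graph with distinct vertices
$o,b$. Let $o$ have degree $d$, and suppose that every cut separating
$o$ from $b$ has at least $d$ edges. Let $f_1,f_2$ be edges at $o$.
Suppose that $K-b$ has a cycle $C$ through $f_1,f_2$ such that
$K-E(C)$ has $d-2$ edge-disjoint $o$--$b$ paths. Then $C$ can be
chosen so that $K-o$ has two edge-disjoint spanning trees, one of
which contains the path $C-o$.
\end{lemma}

\begin{proof}
Put $H=K-E(C)$. Let $N$ consist of $o$, $b$ and all vertices that have
two edge-disjoint paths to $\{o,b\}$ in $H$. These paths lie in
$H[N]$, and so do all $o$--$b$ paths of $H$. By Menger's theorem, a
vertex with two edge-disjoint paths to $N$ in $H$ belongs to $N$.
Choose $C$ with $N$ maximal.

Suppose that $K-N$ has a component $D$. Then $C$ meets $D$, since $K$
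is 4-edge-connected. Let $g_1,g_2$ be the first and last edges of $C$
in $\delta(V(D))$, starting from $o$, and let $v$ be the endvertex of
$g_1$ in $D$. There are two edge-disjoint $v$--$N$ paths ending with
$g_1$ and $g_2$. Augmenting paths turn them into four edge-disjoint
$v$--$N$ paths, two of which still end with $g_1$ and $g_2$. Replace
the part of $C$ from $g_1$ to $g_2$ by a path in the union of these
two. No edge of $H[N]$ is lost, and the other two paths put $v$ into
the new set $N$. This contradiction shows that $N=V(K)$.

Let $P=C-o$. Consider a partition of $V(K-o)$ into $k$ classes, of
which $k_0$ miss $P$, and let $h$ be the number of edges of $H$
between different classes. Then $2h+d-2=\sum d_H(Y)$. The class
containing $b$ contributes at least $d-2$ to this sum, and at least
$d$ if it misses $P$. Every other class contributes at least 2, and at
least 4 if it misses $P$. Hence
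$$h\geq(k-1)+k_0.$$
Apply the matroid union theorem \cite{Ox} to the cycle matroids of
$H-o$ and $(K-o)/P$. The displayed inequality, for all partitions, is
precisely the condition for these two graphs to have edge-disjoint
spanning trees. Adding $P$ to the second tree completes the proof.
\end{proof}

\subsection{Joining two edges near an end}

We now show that the hypothesis of Lemma \ref{LeTrees} can be met near
every end. The second case of the proof uses the idea of ray graphs
from \cite{BoEl}.

\begin{lemma}\label{LeRoute}
Every region $U\neq V(G)$ containing an end $\omega$ includes an
$\omega$-tight region $B$ with the following property. For any
distinct $f_1,f_2\in\delta(B)$ there is a partition of $B$ into
finitely many packed regions such that the graph $K$, obtained by
contracting these regions and identifying $V(G)\setminus B$ to a
vertex $o$, satisfies the hypotheses of Lemma \ref{LeTrees}. Here $b$
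is the part containing $\omega$.
\end{lemma}

\begin{proof}
Only the existence of $C$ needs proof. Every region other than $V(G)$
that contains $\omega$ includes an $\omega$-tight one. So we can
choose $\omega$-tight regions $U\supseteq B_0\supset B_1\supset\cdots$
with empty intersection, such that $A_i=B_i\setminus B_{i+1}$ contains
a finite connected subgraph meeting all edges of $\delta(B_i)$. Each
$G[A_i]$ is connected, since adding a further component to $B_{i+1}$
would decrease its cut; to ensure this, we choose $B_{i+1}$ with the
smallest cut subject to avoiding a prescribed finite set.

The numbers $d(B_i)$ are non-decreasing. If they are bounded, we may
assume that they are constant. Put $B=B_0$ and $d=d(B)$. Menger's
theorem links the edges of $\delta(B_i)$ to distinct edges of
$\delta(B_{i+1})$. So for every $i$, the edges of $\delta(B_i)$ start
edge-disjoint rays of $\omega$ that then stay in $B_i$.

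\medskip
\noindent{\bf Case 1.} $d(B_i)=d$ for all $i$.

Partition $B_0\setminus B_{11d}$ as in Lemma \ref{LePacked}(1). Its
parts satisfy $\sum(d(Y)-4)\leq2d-4$. Call a part \emph{big} if
$d(Y)>4$. Fewer than $10d$ edges leave big parts. So at least $d$ of
the sets $A_0,\ldots,A_{11d-1}$ span no such edge, and each of these
sets lies in a big part or misses all big parts.

Suppose that some $A_i$ lies in a part $Y$. Use this partition,
together with $B_{11d}$. In $K$ there are $d$ edge-disjoint $o$--$b$
trails, all passing through $Y$. The two that start with $f_1,f_2$
contain the required cycle.

Otherwise $d$ of the sets $A_i$, which we call \emph{special}, are
covered by parts $Y$ with $d(Y)=4$. Put $Y'=Y\cap B_i$. The
inequalities
$$d(Y')+d(Y\cup B_i)\leq d(Y)+d,\qquad
d(Y'\setminus B_{i+1})+d(B_{i+1}\setminus Y')\leq d(Y')+d$$
and tightness give $d(Y\cap A_i)\leq4$. Hence each special set can be
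partitioned into regions with exactly four boundary edges. Partition
the other sets $A_i$, $i<11d$, into packed regions, and form $K$ with
$b=B_{11d}$.

Take $d$ edge-disjoint $o$--$b$ paths in $K$. Each uses exactly one
edge of every $\delta(B_i)$. In a special set the unused edges form a
graph with even degrees. So we can enlarge the paths to trails
$\Lambda_1,\ldots,\Lambda_d$ that use all edges in the special sets.
Let $\Lambda_1,\Lambda_2$ start with $f_1,f_2$.

Pass through the special sets in order. Keep track of the set
$\mathcal S$ of trails onto which the trail from $f_1$ can have been
moved by exchanging tails at common vertices, without involving
$\Lambda_2$. Each special set is connected, so in it some trail of
$\mathcal S$ meets a trail outside $\mathcal S$. Unless that trail is
$\Lambda_2$, the set $\mathcal S$ grows, and this can happen at most
$d-2$ times. Hence after suitable exchanges the trails from $f_1$ and
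$f_2$ meet before reaching $b$. They contain the required cycle.

\medskip
\noindent{\bf Case 2.} $d(B_i)\to\infty$.

It suffices to find a finite trail from $f_1$ to $f_2$ through $B$,
together with $d-2$ trails from the other edges of $\delta(B)$ to
$\omega$, all edge-disjoint. We can then use a partition in which the
vertices of the finite trail are singleton parts.

Take a large finite family of edge-disjoint rays of $\omega$ in $B$.
Call two of them \emph{adjacent} if, outside every finite vertex set,
they are joined by a path that uses no edge of the family. We call
such a path a \emph{rung}; it may be a single vertex. This defines a
connected graph $\Gamma$ on the family.

Given any $d$ rays of the family, there are edge-disjoint
\emph{routes}, that is, trails starting with the edges of $\delta(B)$
and ending in tails of the given rays. To see this, take $d$
edge-disjoint rays of $\omega$ starting with $\delta(B)$, and join
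each of them to each given ray by $d$ disjoint paths in $B$. Apply
Menger's theorem to the finite graph formed by these paths and
sufficiently long initial segments of the rays.

Suppose that the routes from $f_1,f_2$ end in rays joined by a path of
$\Gamma$ whose inner vertices carry no route. Then far-out rungs and
segments of these inner rays join the two routes, and we are done. In
particular, we are done if $\Gamma$ has a spanning tree with at least
$d$ leaves.

Otherwise take a spanning tree with as many leaves as possible. As
$\Gamma$ is large, this tree has a path of $2d+3$ vertices of degree
2. The middle $2d-1$ of these also have degree 2 in $\Gamma$. Indeed,
suppose that one of them, $R$, has a further neighbor $R'$, and let
$RR_1R_2$ begin the tree path towards $R'$. We gain a leaf by
inserting $RR'$ and deleting $R_1R_2$ if $R'$ is a leaf, or $RR_1$ if
it is not.

Let the routes end in alternate rays of this path of $2d-1$ rays. It
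remains to show that the tails of two consecutive routes can be
exchanged, since we can then make the routes from $f_1,f_2$
consecutive. Let their rays be $R_1,R_3$, with $R_2$ between them.
Choose $a_i\in R_i$, $i=1,3$, beyond which the route follows $R_i$.
Let $S$ be a finite vertex set containing these routes up to $a_i$ and
the parts of the other routes that precede their rays. We may assume
that no rung in $G-S$ joins $R_2$ to a ray other than $R_1,R_3$.

A bond of size at most 3 in a component of $G-S$ separates two
neighbors of $S$. By Lemma \ref{LeWitness} there are only finitely
many such bonds. Thus a vertex $v$ far out on $R_2$ has four
edge-disjoint paths to $R_1\cup R_3$ in $G-S$. We stop these paths at
their first vertex on $R_1\cup R_3$; they then use no edge of a route.
For each $i\in\{1,3\}$, the vertex $v$ also has two edge-disjoint
trails to $R_i$ in $G-S$, which follow $R_2$ in opposite directions
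and end with rungs. Let $F$ be the union of all these paths and trails
with long segments $a_iR_ib_i$, $i=1,3$.

Let $v\in Y\subseteq V(F)$. We claim that $d_F(Y)$, plus the number of
the terminals $a_1,b_1,a_3,b_3$ in $Y$, is at least 4. If $Y$ meets
neither segment, use the four paths. Otherwise each segment meeting
$Y$ contributes 2, and if only one does, the two trails to the other
contribute 2 more. By Menger's theorem, $F$ has edge-disjoint paths
from $v$ to the four terminals. They join $a_1$ to $b_3$ and $a_3$ to
$b_1$, which gives the exchange.
\end{proof}

\subsection{Proof of Theorem \ref{ThCount}}

Let $B$ be a packed region and let $T\subseteq B$ be finite and of
even size. A \emph{plan} for $(B,T)$ consists of a partition of $B$
into finitely many packed regions and a set $Z$ of edges between
different parts. We require that $Z$ connects all parts and that
$|Z\cap\delta(Y)|\equiv|T\cap Y|\pmod2$ for every part $Y$.

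Every partition of $B$ into finitely many packed regions carries a
plan. Indeed, the contracted graph has two edge-disjoint spanning
trees by the theorem of Tutte and Nash-Williams \cite{Di16}. As in
\cite{Ja}, we take the first tree and correct the parities with edges
of the second.

For a part $Y$, let $T_Y$ be the symmetric difference of $T\cap Y$ and
the set of vertices of $Y$ with odd degree in $Z$. We \emph{refine} a
plan by substituting plans for some of the pairs $(Y,T_Y)$.

Call $B$ \emph{good} if for all $T$ and all $s,t\in B$ there is a plan
for $(B,T)$ whose edge set contains an $s$--$t$ path of $G$.
Singletons are good. Moreover:
\begin{quote}
$(*)$ If the edges of a plan join the parts of $s$ and $t$ by a path
in the contracted graph whose vertices are all good parts, then some
refinement contains an $s$--$t$ path of $G$.
\end{quote}

\begin{lemma}\label{LeGood}
If $G$ has at most countably many ends, then every packed region is
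good.
\end{lemma}

\begin{proof}
Call an end \emph{bad} if every region containing it includes a packed
region that is not good. By compactness and Lemma \ref{LePacked}, a
packed region containing no bad end can be partitioned into finitely
many good regions. By $(*)$, it is itself good. So it suffices to show
that there is no bad end.

The bad ends form a countable compact set. If this set is nonempty,
it has an isolated point $\omega$. Then there is a packed region $B'$
that is not good and contains $\omega$ but no other bad end. Let
$T,s,t$ witness that $B'$ is not good.

Choose $B\subseteq B'\setminus\{s,t\}$ by Lemma \ref{LeRoute}, and
take a plan for $(B',T)$ that has $B$ as a part. All its other parts
are good. In the contracted graph, take a path of the plan from the
part of $s$ to the part of $t$. By $(*)$, it passes through $B$, say
by the edges $f_1,f_2$. Lemmas \ref{LeRoute} and \ref{LeTrees} give a
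plan for $(B,T_B)$ that joins the parts at $f_1$ and $f_2$ while
avoiding the part containing $\omega$. After substituting this plan,
$(*)$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCount}]
By Lemma \ref{LeGood} and $(*)$, we can construct a sequence of plans
for $(V(G),\emptyset)$, each refining the last, that meets the
following countably many requirements. Every vertex eventually forms a
singleton part. For every part $Y$ that occurs and all $s,t\in Y$,
some later plan contains an $s$--$t$ path inside $Y$.

Let $F$ be the spanning subgraph formed by the edges of all these
plans, starting with the partition $\{V(G)\}$. Every part induces a
connected subgraph of $F$. Given a finite cut of $F$, take a plan in
which the endvertices of its edges are singletons. Both sides of the
cut are then unions of parts. So they are regions of $G$, and the cut
is even.

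By Lemma \ref{LeEuler}, $L(G)$ has a Hamiltonian circle. Rays in
different ends of $F$ are separated by a region, so they lie in
different ends of $G$. Every end of $G$ contains a ray of the
connected spanning subgraph $F$, by the Star-Comb Lemma \cite{Di16}.
Thus $F$ is faithful.
\end{proof}

\section{Planar graphs}

In this section $G$ is infinite, 4-edge-connected and planar. We adapt
Thomassen's proof \cite{Th83} of Tutte's theorem, which removes an arc
of the outer boundary, finds a path in the rest, and then reroutes the
arc to collect what that path has missed. In an infinite graph the arc
and the rest may share ends. We prevent this by giving the arc a
neighborhood of its ends, bounded by a minimum cut. The tasks of type
C below serve to cover such neighborhoods.

\subsection{Discs and tasks}

\begin{theorem}[Richter and Thomassen \cite{RiTh}]\label{ThRT}
If $H$ is a 2-connected planar graph, then $|H|$ embeds in the sphere,
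and in every such embedding each face is bounded by a circle.
\end{theorem}

Replace each vertex $v$ of $G$ by a wheel with $d(v)$ spokes. Attach
the edges at $v$ to distinct vertices of its cycle, in the order given
by a plane drawing. The new graph is 2-connected and planar, and has
the same ends as $G$. Embed its compactification in the sphere. Since
$G$ has no cut of size at most 2, the triangles of the wheels bound
faces. We fill them in, so that each vertex of $G$ is represented by a
solid \emph{coin}. A subgraph of $G$ is represented by the closure of
its coins and edges.

Fix an edge $e_0$. The \emph{outer edges} of a subgraph $D$ are the
edges not in $D$ that have an endvertex in $D$. We write $\partial D$
for the set of these endvertices. A \emph{piece} is a connected
subgraph of $G-e_0$ with finitely many outer edges, all of which lie
in its \emph{outer face}, the face containing $e_0$. A \emph{disc} is
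a bridgeless piece; it may be a single vertex. Both sides of a bridge
of a piece $D$ meet $\partial D$. So $D$ has finitely many bridges,
and the components left by deleting them are discs, the \emph{discs
of} $D$.

By Theorem \ref{ThRT}, the outer face of a disc is bounded by a
circle, its \emph{rim}. A \emph{port} is a point of the rim that lies
on a coin. We use the same letter for a port and its vertex. Every
outer edge is attached at a port. An \emph{arc} always means a part of
the rim between two ports. We allow a single port, and also the whole
rim cut open at a port. An arc may visit a vertex repeatedly, but it
uses no edge twice. The following facts hold for every disc $D$.

\medskip
\noindent(R1) If $X,Y$ are vertex-disjoint connected subgraphs of $D$,
then two ports of $X$ do not separate two ports of $Y$ on the rim.

\noindent(R2) Let $E\subseteq D$ be a disc. A port of $D$ at a vertex
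of $E$ is a port of $E$. An arc of $D$ that lies in $E$ is an arc of
$E$, and no edge of $D$ outside $E$ is attached at an inner point of
it.

\noindent(R3) Delete from $D$ finitely many edges, and possibly all
edges of one arc. Then the vertices of any arc that has lost no edge
lie in one component.
\medskip

The first two facts follow from the Jordan curve theorem. For the
third, note that every end on the surviving arc has a connected
neighborhood in $D$ that has lost no edge. So the component is locally
constant along the arc.

Let $E$ be a disc of a piece, and let $p$ be a point of a coin of the
piece that lies on the boundary of its outer face. The \emph{gate} of
$p$ in $E$ is $p$ itself if its vertex lies in $E$. Otherwise it is
the port of $E$ at which the bridge leading towards $p$ is attached.

A \emph{task} consists of a disc $D$ and two ports $x,y$, its
\emph{terminals}, with further data of one of three types.

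\medskip
\noindent{\bf Type A.} At most one further port is specified, the
\emph{hole}.

\noindent{\bf Type B.} Two holes are specified, and $x,y$ are joined
by an arc with at most one edge.

\noindent{\bf Type C.} The rim is divided into two $x$--$y$ arcs
$Q,T$, and two ports $z_1,z_2$ on $T$ are \emph{marked}. They may
coincide. The subarc of $T$ between them is the \emph{spine}. Write
$d^*(X)=d_D(X)+[x\in X]+[y\in X]$, where a bracket equals 1 if its
statement holds and 0 otherwise. We require:

\noindent(C1) $d_D(X)+[z_1\in X]+[z_2\in X]\geq4$ for every nonempty
$X\subseteq V(D)\setminus V(Q)$;

\noindent(C2) there are no disjoint vertex sets $X,Y$ that avoid the
spine, are joined by an edge of $D$, and satisfy $d^*(X)\leq2$ and
$d^*(Y)\leq3$.
\medskip

A \emph{cover} of a task of type A or B is a connected induced
subgraph $P$ of $D$ that contains the terminals and holes, such that
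every component of $D-P$ sends at most two edges of $D$ to $P$. We
discard a hole that lies at the vertex of a terminal or of another
hole. The only cover of a task of type C is $D$ itself. We regard
covers as links from $x$ to $y$. Every component of $D-P$ meets
$\partial D$, so by Lemma \ref{LeWitness} each task has finitely many
covers.

A task $\tau$ \emph{reduces to} a finite set of tasks on subgraphs of
its disc if, however we choose one cover for each of them, some cover
of $\tau$ is refined by a chain whose nontrivial links are among the
chosen covers. Reductions can be composed. Tasks on a single vertex
can be omitted, and we do so.

\subsection{Removing an arc}

Let $D$ be a disc, let $Q$ be an arc, and let $s,t$ be ports. We
consider two settings:\\
(i) $I=D-E(Q)$, and one port is marked;\\
(ii) $s,t$ bound a subarc of $Q$ with at most one edge, $I$ arises
from $D$ by deleting all other edges of $Q$, and two ports are
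marked.\\
In both we assume that $s$, $t$ and the marks lie in one component of
$I$. Given a vertex set $P$, the \emph{legs} of a component of $I-P$
are the edges of $I$ joining it to $P$.

\begin{lemma}\label{LePeel}
There is a finite set of \emph{inner tasks}, of type A in setting (i)
and of type A or B in setting (ii), with the following property. Any
choice of covers for them forms, together with some edges, a chain
from $s$ to $t$ in $I$. The vertex set $P$ of this chain is a region,
$P\cap V(Q)$ is finite, and:\\
(1) A component of $I-P$ that contains a mark has exactly one leg.\\
(2) A component of $I-P$ with more than two legs meets $Q$ and avoids
$\partial D$. It does not have ports on $Q$ on both sides of an edge
of $Q$ incident with $\partial D$.\\
(3) For nonempty $X\subseteq V(D)\setminus(P\cup V(Q)\cup\partial D)$,
let $e(X)$ be the number of edges of $\delta(X)$ with no endvertex in
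$P$. Then $e(X)\geq2$. No two disjoint such sets $X,Y$ that are joined
by an edge satisfy $e(X)\leq2$ and $e(Y)\leq3$.
\end{lemma}

\begin{proof}
For an edge $f$ of $Q$, the two parts of $Q-f$ have no end in common.
By compactness, some finite vertex set meets all paths between them.
Let $S_1$ be a finite set containing $\partial D$, $s$, $t$, the
marks, and such a set for every edge $f$ of $Q$ incident with
$\partial D$. For each $u\in S_1$ in the component of $I$ containing
$s$, take the subgraph of this component given by Lemma
\ref{LeWitness} for $u$, $s$ and $k=2$. Let $S$ consist of $S_1$ and
the vertices of these subgraphs.

Choose $R$ with $V(Q)\setminus S\subseteq R\subseteq V(D)\setminus S$
so that $d(R)$ is minimum and, subject to this, $R$ is minimal. The
minimum is finite, and a minimal $R$ exists by Zorn's lemma. Every
component of $G[R]$ meets $Q$. A nonempty set
$Y\subseteq R\setminus V(Q)$ satisfies $d(R\setminus Y)>d(R)$, so more
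than half of its boundary edges go to $R\setminus Y$. Hence
\begin{equation}\label{EqThree}
\mbox{$Y$ sends at least three edges to $R\setminus Y$.}
\end{equation}

Let $B$ be the component of $I-R$ containing $s$. It is a piece,
because each of its finitely many outer edges is an outer edge of $D$,
lies on $Q$, or leads into $R$. The inner tasks are defined on the
discs of $B$ that lie between $s$ and $t$. Their terminals are $s$,
$t$ and the attachment points of the bridges between them. Each mark
contributes one hole, namely its gate in the nearest of these discs.
In setting (ii) there is only one such disc, or $st$ is a bridge, so a
task with two holes is of type B.

The chosen covers and these bridges form the chain. Every component of
$B-P$ sends at most two edges of $B$ to $P$, and only one if it
contains a mark. Suppose that such a component contains a vertex
$u\in S_1$. Its edges to $P$ separate $u$ from $s$ in $B$, and hence
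in $I$ by the choice of $S$. As $P$ is connected in $B$, they are the
only legs of the component of $I-P$ containing $u$. A component of
$I-P$ that misses $Q$ also misses $R$, so it has at most two legs as
well. This proves (1) and (2).

Let $X$ be as in (3). If $X$ meets $R$, then $e(X)\geq3$ by
(\ref{EqThree}). Otherwise each component of $G[X]$ sends at most two
edges to $P$, and so contributes at least 2 to $e(X)$.

Finally, suppose that $X,Y$ are joined by an edge, with $e(X)\leq2$
and $e(Y)\leq3$. Then $X$ misses $R$, is connected, and sends two
edges to $P$. The edge between $X$ and $Y$, together with
(\ref{EqThree}), shows that $Y$ misses $R$. So $Y$ is connected and
lies in the same component of $B-P$ as $X$. It therefore sends no edge
to $P$. Hence $d(Y)\leq3$, a contradiction.
\end{proof}

Assume now that $P$ has a port that is not an inner point of $Q$. Then
every component $K$ of $D-P$ is a piece. If $K$ meets $Q$, then by
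(R1) and (R3) it does so in a single subarc. The discs of $K$ met by
this subarc are called \emph{cells}. Apart from finitely many vertices
and edges, $Q$ consists of one subarc $Q_E$ for each cell $E$.

Let $T_E$ be the rest of the rim of $E$. By (R3), $T_E$ lies in one
component $J_E$ of $I-P$. Let $E^+$ consist of $E$ and the parts of
$K$ attached to it by bridges not on $Q$. By (R2), these parts lie in
$J_E$, and the edges of $I$ from $E^+$ to $P$ are exactly the legs of
$J_E$. Call $E$ \emph{narrow} if $J_E$ has at most two legs, and
\emph{wide} otherwise.

\begin{lemma}\label{LeWide}
A wide cell $E$ avoids $\partial D$ and satisfies $E^+=E$. It carries
a task of type C whose terminals and marks are the endpoints of $Q_E$
and whose spine is $Q_E$.
\end{lemma}

\begin{proof}
By Lemma \ref{LePeel}(2), $J_E$ avoids $\partial D$. A vertex of
$\partial D$ in $E$ would therefore be incident with an edge of $Q_E$.
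Since $J_E$ contains both endpoints of $Q_E$, this is excluded too. A
part of $E^+$ beyond a bridge would have $e(X)=1$, so $E^+=E$ by Lemma
\ref{LePeel}(3).

All outer edges of $E$ are now attached on $T_E$, which gives (C1).
For vertex sets of $E$ that avoid $Q_E$ we have $d^*=e$. So Lemma
\ref{LePeel}(3) gives (C2).
\end{proof}

\subsection{From tasks to smaller tasks}

Let $\tau$ be a task of type A, and let $z$ be its hole, or any port
if it has none. The ports $x,y,z$ divide the rim into three arcs, the
\emph{sides}. Let $Q$ be the side from $x$ to $z$, and mark $x$. If
$\tau$ is of type B, name the holes so that $x,z,z',y$ occur in this
order along an arc. Let $Q$ be its subarc from $x$ to $z$, and mark
$z'$.

In either case apply Lemma \ref{LePeel} in setting (i), with $s=z$ and
$t=y$. Give each wide cell its task from Lemma \ref{LeWide}. Give each
narrow cell $E$ a task of type A whose terminals are the endpoints of
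$Q_E$. If $J_E$ has a leg, select one, and let the hole be the gate in
$E$ of its attachment point.

\begin{lemma}\label{LeAB}
The task $\tau$ reduces to the inner tasks together with the tasks of
the cells, taken over all choices of covers for the inner tasks.
\end{lemma}

\begin{proof}
Fix covers for all these tasks, and let $P_E$ be the cover of the cell
$E$. Follow $Q$ from $x$ to $z$, replacing each $Q_E$ by $P_E$, and
continue along the inner chain to $y$. We show that the vertices of
this chain induce a cover of $\tau$. In type B we have $z'\in P$.
Otherwise its component would have only one leg, although the arc from
$z$ to $y$ enters and leaves it.

Let $Q'$ be the arc complementary to $Q$. Since $z\in P$, (R1) and
(R3) give:
\begin{quote}
$(**)$ If a component $J$ of $I-P$ has a port on $Q$ and a port $c$ on
$Q'$, then the subarc of $Q'$ from $c$ to $x$ lies in $J$.
\end{quote}

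Let $X$ be a component of the subgraph of $D$ induced by the vertices
not in the chain. Suppose that $d_D(X)\geq3$. By Lemmas
\ref{LePeel}(2) and \ref{LeWide}, $X$ lies in $E^+$ for a narrow cell
$E$. It sends at most two edges to $P_E$, and only one if it is
incident with the selected leg. Hence $d_D(X)=3$, the component $J_E$
has two legs, and $X$ is incident with at least one of them. As $G$ is
4-edge-connected, $X$ meets $\partial D$, so it has a port $c$ of $D$.

If $c$ lies on $Q$, then it lies on $Q_E$. Now $c$ and $z$ are ports
of the connected subgraph induced by $X\cup P$, and they separate the
terminals of $P_E$, contrary to (R1). So $c$ lies on $Q'$, and
$c\in J_E$ by (R2). In type A, $(**)$ puts the mark $x$ into $J_E$, so
$J_E$ has only one leg. In type B, $(**)$ and $y\in P$ force $c$ to
lie at the vertex $x$, which is in the chain. Both are contradictions.
\end{proof}

\begin{lemma}\label{LeC}
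A task of type C on a disc $D$ reduces to tasks of types A and B,
tasks of type C that avoid $\partial D$, and tasks of type C on proper
induced subgraphs $E$ of $D$ with the following property. The edges of
$D$ leaving $E$, and the old terminals and marks in $E$, correspond to
distinct terminals or marks of the new task, at the same vertices.
\end{lemma}

\begin{proof}
We first find $s,t$ on $Q$, as in setting (ii), such that
\begin{equation}\label{EqFinger}
\mbox{no edge of $I$ separates $s$ from both $z_1$ and $z_2$ in $I$.}
\end{equation}
Put $H=D-E(Q)$, and let $H_0$ be the component of $H$ containing $T$.
Let $M$ be the set of vertices of $H_0$ that no edge of $H_0$
separates from both marks. By (R3), $M$ contains the spine. If $M$ has
a port on $Q$, take this port as $s=t$.

Otherwise $x\notin M$. Let $g$ be the last edge on an $x$--$z_1$ path
in $H_0$ that separates $x$ from both marks. Let $Y_0$ be the
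component of $H-g$ containing $x$. Then $g$ joins $Y_0$ to $M$. Also
$y\notin Y_0$, because $T$ uses $g$ only once.

Every component $Z$ of $H-g$ that meets $Q$ has a last port on $Q$.
For otherwise the supremum of its ports is an end $\omega$. Fix a port
$p$ of $Z$ on $Q$. A small connected neighborhood of $\omega$ contains
a path of $H-g$, possibly trivial, between two ports on $Q$ that come
after $p$ and lie on opposite sides of $\omega$. This path is disjoint
from $Z$. Its two ports separate $p$ from the ports of $Z$ close to
$\omega$, contrary to (R1).

Let $s$ be the last port of $Y_0$ on $Q$, and let $st$ be the next
edge of $Q$. If $t\in H_0$, then $s$ has two edge-disjoint paths to
$M$ in $H+st$, and (\ref{EqFinger}) holds. Suppose that $t$ lies in
another component of $H$, with last port $t'$ on $Q$. Let $Y$ be the
union of the components of $H-g$ with a port on $xQs$, and let $X$ be
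the union of those with a port on $tQt'$. By (R1), these sets are
disjoint, avoid $H_0-Y_0$, and have no further ports on $Q$. So
$d^*(X)=2$, while the only edges of $D$ leaving $Y$ are $g$ and $st$.
Hence $d^*(Y)=3$, contrary to (C2).

Now apply Lemma \ref{LePeel} with the marks $z_1,z_2$, and fix covers
for the inner tasks. By Lemma \ref{LePeel}(1) and (\ref{EqFinger}), no
component of $I-P$ contains both marks. So $P$ has a port on the
spine, and the cells are defined. Moreover, in a component with at
most two legs, the legs and marks together number at most two.

By (C1) and Lemma \ref{LePeel}(2), it follows that every component of
$I-P$ meets $Q$, and that $E^+=E$ also for narrow cells. Thus $P$ and
the cells contain all vertices of $D$. We refine $D$ by following $Q$
and its cells from $x$ to $s$, the inner chain from $s$ to $t$, and
$Q$ and its cells from $t$ to $y$.

It remains to give each narrow cell $E$ a task of type C. We use the
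arcs $Q_E,T_E$ in the roles of $Q,T$. We mark the attachment points of
the legs of $J_E$ and any old mark in $E$, and add arbitrary marks on
$T_E$ if this gives fewer than two. An old terminal in $E$ takes the
place of an edge of $Q$ entering or leaving $E$. This gives the stated
correspondence, and (C1) follows.

A component of $I-P$ that meets the old spine contains an old mark.
Otherwise it has a port between two ports of $P$ on the spine, and by
(R1) it misses $Q$. So if the old spine meets $E$, it does so in the
arc from an old mark to the unique leg of $J_E$, and this arc is the
new spine. A set avoiding the new spine therefore avoids the old one,
and its value of $d^*$ is the same in both tasks. This gives (C2).
\end{proof}

\begin{lemma}\label{LeProgress}
A task on a disc $D$ with $u\in\partial D$ reduces to tasks whose
discs avoid $u$.
\end{lemma}

\begin{proof}
Suppose not. Among the counterexamples for $u$, consider those in
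whose disc $u$ has the smallest degree, and call them \emph{stubborn}.
Every reduction of a stubborn task contains a stubborn task, whose
disc retains all edges at $u$. Wide cells avoid $u$, so their tasks
are not stubborn.

Suppose first that no task of type A is stubborn. By Lemma \ref{LeAB},
none of type B is. Lemma \ref{LeC} then gives an infinite strictly
decreasing sequence $D_0\supset D_1\supset\cdots$ of connected induced
subgraphs containing $u$. By the correspondence in that lemma, at most
four edges of $D_0$ leave any $D_n$. Hence at most four edges leave
the component of $\bigcap D_n$ that contains $u$. Once $D_n$ has lost
these edges it equals that component, a contradiction.

So some task of type A is stubborn. Every such task has a hole.
Otherwise we could choose $z$ at $u$, and if necessary change the
ports representing the terminals, so that $Q$ contains an edge at $u$.
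Then $u\in P$, so $u$ would lie in no cell and would have smaller
degree in the inner tasks.

Choose a stubborn task $\tau$ of type A, together with a finite
connected subgraph $F$ of its disc $D$ that contains $u$ and meets at
least two sides. Name the terminals so that $F$ meets the side $Q$
from $x$ to the hole $z$. Make these choices so as to minimize first
the number of edges of $D$ incident with $V(F)$, and then the distance
in $D$ from $x$ to the side $zy$. Lemma \ref{LeAB} gives a stubborn
task $\sigma$ of type A, on a disc $E$ with a hole $h$.

We describe how the rim of $D$ meets $E$. If $\sigma$ is an inner
task, then $h$ is the gate of $x$. Since $Q'$ uses no bridge twice,
$E$ is the last disc of the inner chain, and $Q'$ meets $E$ exactly in
the two sides of $\sigma$ at $y$. In this case $u\notin V(Q)$, as $u$
retains its edges. If $E$ is a cell, then $Q$ meets it in the side
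$Q_E$. If this cell also meets $Q'$, then by $(**)$ it contains $x$,
the component $J_E$ has one leg, and $Q'$ meets $E$ exactly in the
side $xh$. In every case $u$ lies on a side $\Sigma$ of $\sigma$ that
is a subarc of a side of $\tau$.

Let $F'$ be the component of $F\cap E$ containing $u$. Suppose that
$F'$ meets no side of $\sigma$ other than $\Sigma$. Then all its ports
are inner points of $\Sigma$. By (R2), no edge of $D$ outside $E$ is
incident with $F'$. So $F'=F$, and $F$ meets only one side of $\tau$,
a contradiction.

Thus $F'$ meets two sides of $\sigma$. By our first minimization, $E$
contains all edges of $D$ incident with $V(F)$. One of them lies on
$Q$, so $E$ is a cell. As $F$ also meets $Q'$, this cell contains $x$,
the graph $F$ meets its side $xh$, and $E$ misses the side $zy$ of
$\tau$. A shortest path from $x$ to that side must leave $E$. By (R2),
it does so at the side of $\sigma$ opposite $x$. This contradicts our
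second minimization.
\end{proof}

\subsection{Proof of Theorem \ref{ThPlanar}}

\begin{proof}
Let $\tau_0$ be the task of type A on the disc $G-e_0$ whose terminals
are the attachment points of $e_0$ and which has no hole. Since $G$ is
4-edge-connected, its only cover is $G-e_0$.

Enumerate the vertices as $v_1,v_2,\ldots$, where $v_1$ is incident
with $e_0$ and every later vertex has an earlier neighbor. If a disc
$D$ contains $v_n$ but no earlier vertex, then $v_n\in\partial D$. By
Lemma \ref{LeProgress}, there are finite sets of tasks
$\mathcal T_0=\{\tau_0\},\mathcal T_1,\ldots$ such that every task in
$\mathcal T_{n-1}$ reduces to tasks in $\mathcal T_n$, and all discs
of $\mathcal T_n$ avoid $v_1,\ldots,v_n$.

Given $n$, choose the whole disc as the cover of each task in
$\mathcal T_n$, and apply the reductions backwards. After adding
$e_0$, we obtain closed chains $\Pi_0,\ldots,\Pi_n$ that contain all
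vertices, each refining its predecessor, such that the nontrivial
links of $\Pi_i$ are covers of tasks in $\mathcal T_i$.

If we ignore one-vertex links, there are only finitely many
possibilities for each $\Pi_i$. Indeed, there are finitely many such
covers, and only finitely many edges of $G$ lie outside the nontrivial
links of $\Pi_i$. K\"onig's Infinity Lemma therefore gives an infinite
sequence $\Pi_0,\Pi_1,\ldots$ of this kind. By Theorem \ref{ThChain},
$L(G)$ has a Hamiltonian circle.
\end{proof}

\end{document}
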